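\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Pe}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Cp}{\operatorname{Cap}}

\title{The boundary of super-Brownian motion with an arbitrary branching mechanism: dimension and polar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

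\noindent{\bf Abstract.} We find the Hausdorff dimension of the boundary of the range of super-Brownian motion for every critical or subcritical branching mechanism if $d=2$ or $3$, and under a growth condition if $d\ge4$. Under two-sided power bounds on the mechanism, we prove that the probability that the boundary hits a compact set is comparable to a capacity. This characterizes the polar sets of the boundary, and is also new for quadratic branching.

\section{Introduction}

Let $d\ge2$. Under $\Pe_{X_0}$, let $X$ be a super-Brownian motion in $\R^d$, started from a finite measure $X_0$, with a non-zero branching mechanism
\[
\psi(\la)=\alpha\la+\beta\la^2+\int_0^\infty(e^{-\la r}-1+\la r)\,\pi(dr),\qquad \alpha,\beta\ge0,\quad\int(r\wedge r^2)\,\pi(dr)<\infty .
\]
Its log-Laplace equation is $\partial_tu=\frac12\Delta u-\psi(u)$. The total occupation measure is $I=\int_0^\infty X_t\,dt$ and the range is $\cR=\Supp(I)$. With $dI/dx$ denoting the density of the absolutely continuous part of $I$, put
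\[
L^x=\lim_{r\downarrow0}\ \operatorname*{ess\,inf}_{B(x,r)}\frac{dI}{dx},\qquad F=F(I)=\{x\in\cR:L^x=0\}.
\]
The set $F$ is closed and contains the topological boundary $\partial\cR$. Where $I$ has a continuous density, $L$ is the usual local time and $F=\partial\{L>0\}$.

For $\psi(\la)=\la^2/2$, Mytnik and Perkins \cite{MP19} proved that $\Pe_{\delta_0}$-a.s.
\begin{equation}\label{quad}
\dim F=d_f:=\begin{cases}4-2\sqrt2&\text{if }d=2,\\ (9-\sqrt{17})/2&\text{if }d=3.\end{cases}
\end{equation}
The underlying exponent goes back to Abraham and Werner \cite{AW}. Hong, Mytnik and Perkins \cite{HMP} obtained the same value, locally, for $\partial\cR$, and Hong \cite{Ho} constructed a boundary local time whose support is $\partial\cR$. For other mechanisms, the dimension of $\cR$ itself was found in \cite{De,DL05}, and the behaviour of $L$ at the two boundary points of the one-dimensional stable process is studied in \cite{HYZ}.

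The proof of \eqref{quad} uses exact scaling, an explicit singular solution, and the H\"older continuity of $L$. None of these is available for a general $\psi$. For instance, the local time can be locally unbounded \cite{MP03}. We strengthen \eqref{quad} in two ways: we allow any $\psi$, and we determine which sets the boundary hits.

Define
\[
\ell(\la)=\Big(\frac{\la}{\psi(\la)}\Big)^{1/2},\qquad H(\la)=\int_\la^\infty\ell(t)\,\frac{dt}t .
\]
The Keller--Osserman condition $H<\infty$ is Sheu's criterion for a compact range \cite{Sh}. If it fails and $X_0\ne0$, then $\cR=\R^d$ and $\partial\cR$ is empty (see Section~\ref{rem}). {\bf We therefore assume $H<\infty$ throughout.} Let
\[
V(|x|)=-\log\Pe_{\delta_x}(0\notin\cR).
\]
This function solves $\frac12\Delta V=\psi(V)$ on $\R^d\setminus\{0\}$, and either $V\equiv0$ or $V>0$. If $V>0$, let $h$ be the positive radial solution of
\[
\tfrac12\Delta h=\psi'(V)h\ \text{ on }\R^d\setminus\{0\},\qquad h(\infty)=0,
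\]
which is unique up to a constant factor. Set
\begin{equation}\label{Ddef}
k(r)=\frac{h(r)}{|V'(r)|},\qquad \varphi(r)=\frac r{k(r)},\qquad D=d-1+\liminf_{r\downarrow0}\frac{\log k(r)}{\log r}.
\end{equation}
We will refer to two conditions on $\psi$:
\begin{align}
\psi(t\la)&\le Ct^{\gamma}\psi(\la)\quad\forall t,\la\ge1,\quad\text{for some $\gamma\in(1,2]$ with $\gamma(d-2)<d$;}\tag{UP}\label{UP}\\
\psi(t\la)&\ge ct^{\gamma'}\psi(\la)\quad\forall t,\la\ge1,\quad\text{for some $\gamma'>1$.}\tag{LO}\label{LO}
\end{align}
If $d\le3$, then \eqref{UP} holds for \emph{every} $\psi$, with $\gamma=2$.

\begin{theorem}\label{main}
Let $d\in\{2,3\}$, or let $d\ge4$ and assume \eqref{UP}. Then $V>0$, and for every $X_0$, $\Pe_{X_0}$-a.s., every open set $O\subset\Supp(X_0)^c$ which meets $\partial\cR$ satisfies
\[
\dim(O\cap\partial\cR)=\dim(O\cap F)=D .
\]
In particular $\dim\partial\cR=\dim F=D$, $\Pe_{\delta_0}$-a.s.
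\end{theorem}

Quadratic branching gives the roughest possible boundary. At the other extreme the boundary can have finite surface measure.

\begin{corollary}\label{cor}
(a) If $d\in\{2,3\}$, then $d-1\le D\le d_f$, and every value in this interval occurs.

(b) In the setting of Theorem~\ref{main}, suppose $\int_1^\infty\psi(\la)^{-1}H(\la)^{-2}d\la<\infty$. Then a.s.\ $0<\cH^{d-1}(B\cap\partial\cR)<\infty$ for every open ball $B$ which meets $\partial\cR$ and has $\overline B\subset\Supp(X_0)^c$. This applies if $\psi(\la)\sim\la(\log\la)^a$ with $a>2$.
\end{corollary}

For regularly varying mechanisms the answer is explicit in all dimensions.

\begin{theorem}\label{rv}
Let $\psi$ be regularly varying at infinity with index $\gamma_0\in[1,2]$, and put $S_0=2\gamma_0/(\gamma_0-1)$. Then $\Pe_{\delta_0}$-a.s.
\[
\dim\partial\cR=\dim F=\begin{cases}d-1&\text{if }\gamma_0=1,\\
S_0+\frac d2-1-\sqrt{(S_0-\frac d2)^2-(d-1)}&\text{if }d\le S_0<\infty,\\
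S_0&\text{if }S_0\le d.\end{cases}
\]
\end{theorem}

The value $S_0=4$ gives \eqref{quad}. When $V\equiv0$, which includes the case $S_0<d$, we have $\partial\cR=\cR$ and the value is the one in \cite{DL05}. Some hypothesis is needed in Theorem~\ref{main} already for $d=4$:

\begin{proposition}\label{counter}
Let $d=4$. There is a $\psi$ such that $V>0$ and $D<4$, but $\dim\partial\cR=4$ $\Pe_{\delta_0}$-a.s.
\end{proposition}

We turn to polar sets. For compact $A$, let $1/\Cp(A)$ be the infimum of $\iint\varphi(|x-y|)^{-1}\mu(dx)\mu(dy)$ over probabilities $\mu$ on $A$.

\begin{theorem}\label{cap}
Assume \eqref{UP} and \eqref{LO}. Let $X_0\neq0$ have compact support, and let $\Sigma\subset\Supp(X_0)^c$ be compact. There are constants $c,C>0$ such that for all compact $A\subset\Sigma$,
\[
c\Cp(A)\le\Pe_{X_0}(\partial\cR\cap A\ne\emptyset)\le\Pe_{X_0}(F\cap A\neq\emptyset)\le C\Cp(A).
\]
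\end{theorem}

For quadratic branching and $d=2,3$, $\varphi(r)$ is a multiple of $r^{d-d_f}$, and the lower bound for $F$ is Theorem~6.2 of \cite{MP19}. The upper bound is its converse. Thus a compact set off $\Supp(X_0)$ is polar for $F$, or for $\partial\cR$, exactly when its Riesz capacity of order $d-d_f$ is zero. This also decides the sets of critical dimension $d-d_f$.

Here is the reason for \eqref{Ddef}. A ball $B(x,s)$ should meet the boundary when the mass arriving on its surface is positive but small. The probability of this event is governed by the difference of two radial solutions of $\frac12\Delta u=\psi(u)$. Near radius $s$, these solutions are horizontal displacements of $V$ by an amount of order $s$. A vertical perturbation $h$ of $V$ is a horizontal displacement $h/|V'|=k$. So at radius $1$ the displacement is of order $s/k(s)=\varphi(s)$, and about $s^{-d}\varphi(s)$ balls are needed to cover the boundary. We control the displacement by a Riccati equation, which takes the place of the Bessel process identities of \cite{AW,MP19}.

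Section~\ref{prel} collects facts about exit measures and radial solutions. Sections~\ref{up} and \ref{low} prove the two bounds on the dimension. There we follow \cite{MP19} in using exit measures and second moments, and \cite{HMP} in using shrinking balls to reach probability one. Section~\ref{pol} proves Theorem~\ref{cap}; its last step is modelled on Lyons' theorem for percolation on trees \cite{Ly} and on the comparison of tree and Euclidean energies in \cite{PP}. The other results are proved in Section~\ref{rem}, and the moment estimates in Section~\ref{mom}.

\paragraph{Convention on Functions and Constants.} The letters $c,C$ denote positive constants which may vary, and $f\asymp g$ means $cg\le f\le Cg$. We identify a radial function with its profile and write $f_x=f(\cdot-x)$ and $B_s=B(0,s)$. A dot denotes differentiation in the logarithm of the radius.

\section{Preliminaries}\label{prel}

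Since $\psi''$ is non-negative and non-increasing, $\psi'(\la)^2\ge\int_0^\la2\psi'\psi''\ge2\psi(\la)\psi''(\la)$. So $\sqrt\psi$ is concave, $\psi(\la)/\la$ is non-decreasing, $\psi(\la)/\la^2$ is non-increasing, and
\begin{equation}\label{psi}
\ell(\la)^{-2}\le\psi'(\la)\le2\ell(\la)^{-2},\qquad\la\psi''(\la)\le\psi'(\la).
\end{equation}

Let $G$ be $\R^d$ or an open set bounded by finitely many disjoint spheres. Let $X_G$ be the exit measure from $G$, and let $I_G$ be the total occupation measure of the process killed on leaving $G$. We use the following standard facts; see \cite[Part I]{Dy93}, \cite[Ch.~3--4]{Dy02}, \cite{DK} and \cite[Ch.~4]{DL02}.

\begin{itemize}
\item[(E1)] If $f\ge0$ is smooth with compact support and $\phi\ge0$ is continuous on $\partial G$, then $\E_\nu e^{-X_G(\phi)-I_G(f)}=e^{-\nu(u)}$. Here $u\ge0$ is bounded, $\frac12\Delta u=\psi(u)-f$ in $G$, and $u=\phi$ on $\partial G$. Also $\E_\nu e^{-\theta I(1)}=e^{-\nu(1)\psi^{-1}(\theta)}$.
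\item[(E2)] Under $\Pe_\nu$, the family $(X_G,I_G)_G$ is the sum of the atoms (``clusters'') of a Poisson process with intensity $\int\N_z\,\nu(dz)$. In particular it has the branching property in $\nu$.
\item[(E3)] Under $\Pe_\nu$ or $\N_z$, given $\mathcal E_G=\sigma(X_{G'},I_{G'}:G'\subset G)$, the family $(X_O,I_O-I_G)_{O\supset G}$ has the law of $(X_O,I_O)_{O\supset G}$ under $\Pe_{X_G}$.
\end{itemize}

Let $(\xi_t)$ be a Brownian motion under $P_z$, with exit time $\tau$ from $G$. Let $u\le\la$ correspond to $\phi=\la\ge0$ and $f=0$. Differentiating in (E1) gives
\begin{equation}\label{first}
\N_z\big(X_G(\phi)e^{-\la X_G(1)}\big)=E_z\Big(\phi(\xi_\tau)e^{-\int_0^\tau\psi'(u(\xi_t))dt};\tau<\infty\Big).
\end{equation}
Right continuity of $X$ gives $\Supp(\nu)\subset\cR$ under $\Pe_\nu$. So by (E3), a.s.,
\begin{equation}\label{supp}
\Supp(X_G)\subset\cR,\qquad\text{and}\qquad X_G=0\ \Rightarrow\ I=I_G .
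\end{equation}
We use the comparison principle for $\frac12\Delta u=\psi(u)-f$ freely. A subsolution only needs to satisfy its inequality where it is positive.

Let $G_s=(\overline{B}_s)^c$ and $Z_s=X_{G_s}(1)$. We write $Z^x_s$ if the ball is centred at $x$. Let $v_{s,\la}$ be the solution in (E1) for $G=G_s$, $\phi=\la$ and $f=0$. It is radial and $(r^{d-1}v')'=2r^{d-1}\psi(v)$. Being bounded, it must decrease to $0$. By (E3), every $u$ in (E1) therefore vanishes at infinity. A \emph{decaying solution} is a positive radial solution of $\frac12\Delta u=\psi(u)$ on some $(s,\infty)$ which tends to $0$.

Let $g$ be the kernel of $(1-\frac12\Delta)^{-1}$ and put $\chi(z)=-zg'(z)/g(z)$. As $g(z)=cz^{1-d/2}K_{d/2-1}(\sqrt2z)$, we have $\chi(z)\le C(1+z)$, and
\begin{equation}\label{chi}
\chi(z)\le d-2+Cz\quad(d\ge3),\qquad \chi(z)\le\frac1{\log(1/z)}+\frac C{\log^2(1/z)}\quad(d=2,\ z\le\tfrac12).
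\end{equation}

\begin{lemma}\label{rad}
A decaying solution $u$ is convex and decreasing, and
\[
\frac1{\ell(u)}\le\frac{|u'|}u\le\frac{\chi(r/\ell(u))}r .
\]
Hence $1\le (H(u))'\le C_d(1+\ell(u)/r)$.
\end{lemma}
\begin{proof}
Since $r^{d-1}u'$ increases and $u\to0$, we have $u'<0$, and so $u''\ge2\psi(u)$. Multiply by $|u'|$ and integrate over $[r,\infty)$ to get $u'^2\ge4\int_0^u\psi\ge u\psi(u)$. Next fix $r$ and let $l=\ell(u(r))$. On $[r,\infty)$ we have $\frac12\Delta u\le l^{-2}u$, so $u(t)\ge u(r)g(t/l)/g(r/l)$. Differentiate at $t=r$.
\end{proof}

It follows that $U_s=\lim_{\la\uparrow\infty}v_{s,\la}$ is a decaying solution with $H(U_s(r))\ge r-s$, and that $\Pe_\nu(Z_s=0)=e^{-\nu(U_s)}$. By \eqref{supp}, $U_s\downarrow V$ as $s\downarrow0$, and
\begin{equation}\label{V}
H(V(r))\ge r,\qquad \Pe_\nu(x\notin\cR)=e^{-\nu(V_x)}\quad(x\notin\Supp\nu).
\end{equation}
By comparison, $V$ dominates every subsolution on $\R^d\setminus\{0\}$ whose positive part vanishes at infinity. By uniqueness for the ODE, either $V\equiv0$ or $V>0$. In the second case $V(0+)=\infty$, because $r^{d-1}|V'|$ is decreasing, and we set
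\[
w=-V',\qquad q=\psi'(V),\qquad b=\frac{2r\psi(V)}{w},\qquad \sigma=b+d,\qquad\omega(r)=r\wedge\ell(V(r)).
\]
Then $\dot w/w=1-\sigma$, and $\omega$ is non-decreasing. By Lemma~\ref{rad},
\begin{equation}\label{b}
\frac{c\,\zeta^2}{1+\zeta}\le b\le2\zeta,\qquad\text{where }\zeta=\frac r{\ell(V(r))}.
\end{equation}

\begin{lemma}\label{thick}
Assume \eqref{UP}. Then $V(r)\ge cr^{-2/(\gamma-1)}$ for small $r$. On every interval $(0,R]$ we have $\ell(V(r))\le Cr$, $H(V(r))\le Cr$ and $b\ge c$.
\end{lemma}
\begin{proof}
Put $a=2/(\gamma-1)$, so that $a>d-2$. For $\la\ge1$ and $t\ge0$ we have $\psi(t\la)\le\psi(\la)(t+Ct^\gamma)$. If $c_0$ and $r_0$ are small, then $W=c_0(r^{-a}-r_0^{-a})$ satisfies $\frac12\Delta W\ge W+CW^\gamma$ where it is positive. So $\la W(r/\ell(\la))$ is a subsolution, and it lies below $V$. The case $\la=1$ is the first claim.

Let $W(r_1)=1$. Then $V(r_1\ell(\la))\ge\la$. Taking $\la=V(r)\ge1$ gives $r_1\ell(V(r))\le r$. The rest follows from Lemma~\ref{rad} and \eqref{b}.
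\end{proof}

\begin{lemma}\label{sig}
Let $V>0$. (a) $\sigma\ge4$ on $(0,\infty)$. Hence $rw\ge2V$, and $r^2V(r)$ is non-increasing.

(b) If $\psi$ is as in Theorem~\ref{rv}, then $S_0\ge d$ and $\sigma(r)\to S_0$ as $r\downarrow0$.
\end{lemma}
\begin{proof}
Let $m=rwq/\psi(V)$ and $\theta=(\psi\psi''/\psi'^2)(V)\le1/2$. Differentiation gives
\[
\dot\sigma=b(\sigma-m),\qquad \dot m/m=2-\sigma+(1-\theta)m .
\]
In (b), $\theta\to2/S_0$ as $r\downarrow0$, by two applications of the monotone density theorem \cite{BGT}. Fix $\ve\in(0,1)$.

Suppose that $S\ge4$, that $\theta\le2/S$ on $(0,r_1)$, and that $V\ge cr^{2-S}$ near $0$. In the region $\{\sigma\le S-\ve,\ e:=m-\sigma\ge0\}$ we have $\dot\sigma\le0$ and
\[
\dot e\ge m(e/2+2\ve/S)\ge c(1+e^2).
\]
So a trajectory in this region stays there and explodes within a bounded logarithmic time $T$. This is impossible. Hence, for $r<r_1\exp(-T)$, the inequality $\sigma\le S-\ve$ forces $\dot\sigma>0$. If it held at one such $r$, it would hold at all smaller $r$. This would give $V\le Cr^{2-S+\ve}$, a contradiction. Thus $\sigma>S-\ve$ for $r<r_1\exp(-T)$.

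For $d\le3$, take $S=4$ and $r_1=\infty$, and use Lemma~\ref{thick}. For $d\ge4$, note that $\sigma>d$. This proves $\sigma\ge4$. So $r^3w$ is non-increasing and $V(r)=\int_r^\infty w\le rw(r)/2$, which gives (a). In (b), if $d\vee4<S<S_0$, then \eqref{UP} holds with $\gamma=S/(S-2)$ by Potter's bounds. Hence $\liminf\sigma\ge S_0$.

Now let $S>S_0$. Then $\theta\ge2/S$ and, by \eqref{V}, $V\le Cr^{2-S}$ near $0$. As $w\ge cr^{1-d}$ near $0$, we get $S\ge d$. In the region $\{\sigma\ge S+\ve,\ e:=\sigma-m\ge0\}$ we have $b\ge c\sigma$, $\dot\sigma\ge0$ and $\dot m\le-2\ve m/S$. So again $\dot e\ge c(\sigma e+m)\ge c(1+e^2)$. As before, if $\sigma\ge S+\ve$ at one sufficiently small $r$, then this holds at all smaller $r$. This gives $V\ge cr^{2-S-\ve}$, a contradiction.
\end{proof}

The function $h$ is constructed by
\begin{equation}\label{h}
h(|z|)/h(s)=E_z\big(e^{-\int_0^{\tau_s}q(\xi_t)dt};\tau_s<\infty\big),\qquad|z|\ge s,
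\end{equation}
where $\tau_s$ is the hitting time of $\overline B_s$. Put $\ka=\dot k/k$.

\begin{lemma}\label{kap}
Let $V>0$.

(a) $0\le\ka\le1$, so that $k$ and $\varphi$ are non-decreasing. The function $h$ decreases to $0$, and
\begin{equation}\label{ric}
\dot\ka=2b\ka-(1-\ka)(d-1-\ka).
\end{equation}

(b) $V/w\asymp\omega$, $\ q+r^{-2}\asymp\omega^{-2}$, and $1+b\ge cr/\omega$.

(c) $\ka(r)\le C\omega(2r)/r$ and $k(r)\le Ck(\omega(r))$.

(d) Under \eqref{UP}, $\ka\le1-c$ on every interval $(0,R]$.
\end{lemma}
\begin{proof}
(a) Differentiating the equation for $V$ gives
\[
\tfrac12\Delta w=\Big(q+\frac{d-1}{2r^2}\Big)w,\qquad\tfrac12\Delta(rw)=q\,rw-2\psi(V).
\]
Also $rw\to0$ at infinity, since $w$ is decreasing and integrable there. So \eqref{h} gives $w(r)/w(s)\le h(r)/h(s)\le rw(r)/(sw(s))$ for $r\ge s$, that is, $0\le\ka\le1$. The function $P=-\dot h/h=\sigma-1-\ka$ is positive and solves $\dot P=P^2-(d-2)P-2r^2q$. The function $\sigma-1$ solves the same equation with an extra term $-(d-1)$. Subtracting gives \eqref{ric}.

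(b) Use Lemmas~\ref{rad} and \ref{sig}(a), \eqref{psi} and \eqref{b}.

(c) On $[r,2r]$ we have $\dot\ka\ge2(1+b)\ka-(d+1)\ge2a\ka-(d+1)$, where $a=cr/\omega(2r)$. Since $\ka(2r)\le1$, we get $\ka(r)\le(d+1)/(2a)+4^{-a}\le C/a$. So $\int_{\omega(r)}^r\ka(t)\,dt/t\le\log2+C\omega(r)\int_{\omega(r)}^\infty t^{-2}dt\le C$.

(d) We have $b\ge c$ on $(0,2R]$. If $\ka(r)$ were too close to $1$, then \eqref{ric} would push $\ka$ above $1$ before radius $2r$.
\end{proof}

\section{The Upper Bound on the Dimension}\label{up}

We assume \eqref{UP} in this section. Our aim is the following estimate.

\begin{theorem}\label{one}
Let $\Sigma\subset\Supp(X_0)^c$ be compact. For all $x\in\Sigma$ and all small $s$,
\[
\Pe_{X_0}(F\cap B(x,s)\ne\emptyset)\le C\varphi(s).
\]
Consequently $\dim(F\cap\Sigma)\le D$ a.s. If $k(0+)>0$, then $\cH^{d-1}(F\cap\Sigma)<\infty$ a.s.
\end{theorem}

We first bound the probability that the exit mass is positive but small.

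\begin{proposition}\label{tail}
Let $A>1$ and $\ve_0>0$. For all small $s$ and all $\nu$ supported in $\{|z|\ge\ve_0\}$,
\[
\E_\nu\big(e^{-V(As)Z_s};Z_s>0\big)\le C\nu(1)\varphi(s).
\]
\end{proposition}
\begin{proof}
The left side equals $e^{-\nu(v)}-e^{-\nu(U_s)}\le\nu(U_s-v)$, where $v=v_{s,V(As)}$. The function $U_s-v$ is subharmonic and vanishes at infinity. So it suffices to prove $|u(\ve_0)-V(\ve_0)|\le C\varphi(s)$ for $u=U_s$ and for $u=v$.

Let $\rho_0=s$ in the first case and $\rho_0=As$ in the second. For $\rho\ge\rho_0$ define $r(\rho)$ by $u(r(\rho))=V(\rho)$. In this proof, put $x=r(\rho)/\rho$ and $y=r'(\rho)$. Distinct decaying solutions do not meet, so $x\ne1$. Moreover $x(\rho_0)\in[1/A',A']$ for a constant $A'$. Indeed, $x(\rho_0)=1/A$ if $u=v$, and $0\le r(s)-s\le H(V(s))\le Cs$ if $u=U_s$.

Fix $\rho$ and suppose $x>1$. On $[r(\rho),\infty)$, the translate $V(\cdot-r(\rho)+\rho)$ is a subsolution and the dilate $V(\cdot/x)$ is a supersolution. Both agree with $u$ at $r(\rho)$. Comparison, followed by differentiation at that point, gives $1\le y\le x$. If $x<1$, all the inequalities are reversed. In both cases
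\[
\tk:=\frac{y-1}{x-1}\in[0,1].
\]
Since $\dot x=y-x$,
\begin{equation}\label{disp}
(\log|x-1|)^{\textstyle\cdot}=\tk-1,\qquad(\log|r(\rho)-\rho|)^{\textstyle\cdot}=\tk .
\end{equation}
In particular $|x-1|$ is non-increasing, and $x,y\in[1/A',A']$.

In the variable $\log\rho$, the fluxes $r^{d-1}|u'(r)|$ and $\rho^{d-1}w(\rho)$ have logarithmic derivatives $-by^2$ and $-b$, where $b=b(\rho)$. Their ratio is $x^{d-1}/y$. Hence $\dot y/y=b(y^2-1)+(d-1)(y/x-1)$, and so
\begin{equation}\label{nric}
\dot{\tk}=y(y+1)b\tk-(1-\tk)\big((d-1)y/x-\tk\big).
\end{equation}
Let $R=A'\ve_0$. The argument of Lemma~\ref{kap}(d) gives $\tk\le1-c$ on $[\rho_0,R]$. So $|x-1|\le C(\rho_0/\rho)^c$ there.

Let $e=\tk-\ka$. The function $(1-\ka)(d-1-\ka)$ decreases on $[0,1]$, and $b\ge c$. Subtracting \eqref{ric} from \eqref{nric} therefore shows that
\[
\dot e\ge b\,(c_1e-C_1|x-1|)\quad\text{wherever }e>0 .
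\]
If $c_1e\ge2C_1|x-1|$ at some $\rho$, this inequality persists and $\dot e\ge ce$ on $[\rho,R]$. As $e(R)\le1$, we conclude that
\[
e(\rho)\le C(\rho_0/\rho)^c+(\rho/R)^c\quad\text{on }[\rho_0,R].
\]
Thus $\int_{\rho_0}^Re^+\,d\rho/\rho\le C$, and \eqref{disp} gives $|r(\rho)-\rho|\le C\rho_0k(\rho)/k(\rho_0)\le C\varphi(s)$. Finally choose $\rho\in[\ve_0/A',R]$ with $r(\rho)=\ve_0$. Then $|u(\ve_0)-V(\ve_0)|=|V(\rho)-V(r(\rho))|\le C\varphi(s)$.
\end{proof}

Say that $I$ \emph{fills} a set if $L>0$ on it. The next result replaces the continuity of $L$.

\begin{proposition}\label{fill}
There are constants $A>1$ and $C$ such that, for all small $s$ and all $\nu$ supported on $\partial B_s$,
\[
\Pe_\nu(I\text{ does not fill }B_{s/4})\le Ce^{-V(As)\nu(1)}.
\]
\end{proposition}
\begin{proof}
Let $s_j=2^{-j}s$ and $\ve_j=4^{-j-1}s$. Let $N_j$ be an $\ve_j$-dense subset of $\overline B_{s/4}$, with $N_0=\{0\}$ and $|N_j|\le C4^{dj}$. Give each point of $N_{j+1}$ a parent in $N_j$ within distance $\ve_j$. The closed ball of radius $s_{j+1}$ about a point then lies in the open ball of radius $s_j$ about its parent. We will choose levels $\la_j$, and we put
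\[
a_j=v_{s_{j+1},\la_{j+1}}(s_j+\ve_j)/\la_j .
\]

\emph{Step 1: the levels.} Let $C_0=3C_d+2$, $A_0=2C_0+1$ and $\la_0=V(A_0s)\ge1$. As long as $s_j>\ell(\la_j)$, define $\la_{j+1}$ by $H(\la_{j+1})=H(\la_j)-C_0s_j$. By \eqref{V}, $H(\la_j)$ stays above $s$. So there is a first index $J$ with $s_J\le\ell(\la_J)$.

Let $j<J$ and $u=v_{s_{j+1},\la_{j+1}}$. While $u\ge\la_j$, Lemma~\ref{rad} gives $(H(u))'\le3C_d$. Also $H(\la_j)-H(4\la_j)\le2s_j$. So $H(u)\le H(4\la_j)$ on $[s_{j+1},s_j+\ve_j]$, and $a_j\ge4$.

For $n\ge0$ put $\la_{J+n}=\la_J(n+1)^52^{(d-2)n}$. Let $j=J+n$. If $r\le2s_j$ and $u\le\la_{j+1}$, then \eqref{UP} gives
\[
r/\ell(u)\le z_n:=C2^{-n}\big((n+2)^52^{(d-2)n}\big)^{(\gamma-1)/2}.
\]
The sequence $z_n$ decays geometrically. With $\chi_n=\sup_{z\le z_n}\chi(z)$, Lemma~\ref{rad} gives
\[
a_j\ge(\la_{j+1}/\la_j)\exp\big(-(\log2+2^{-n})\chi_n\big).
\]
By \eqref{chi}, up to a summable error, $\chi_n$ is at most $d-2$ if $d\ge3$, and at most $1/((n+1)\log2)$ if $d=2$. Therefore
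\begin{equation}\label{prod}
\prod_{j=J}^{J+n-1}a_j\ge\begin{cases}c(n+1)^5&\text{if }d\ge3,\\ c(n+1)^4&\text{if }d=2.\end{cases}
\end{equation}

\emph{Step 2: all exit masses are large.} Let $M=M_0=\la_0\nu(1)$, which we may assume is positive. Let $\eta_j=1/2$ for $j<J$, and $\eta_{J+n}=(n+2)^{-2}$. Put $M_{j+1}=(1-\eta_j)a_jM_j$ and $m_j=M_j/\la_j$. By Step 1,
\[
\eta_ja_jM_j\ge cM(j+1)\ \text{ for all }j,\qquad m_jg(s_j)\ge c_1\ \text{ for large }j .
\]
Here $c$ does not depend on $s$ or $\nu$, while $c_1>0$ may.

Call $x\in N_j$ good if $Z^x_{s_j}\ge m_j$, and call the root good. By (E3), (E1) and Markov's inequality, a given point of $N_{j+1}$ is bad with a good parent with probability at most
\[
\exp(\la_{j+1}m_{j+1}-a_j\la_jm_j)=\exp(-\eta_ja_jM_j).
\]
So all points are good, except with probability at most $1\wedge\sum_jC4^{d(j+1)}e^{-cM(j+1)}\le Ce^{-cM}$.

\emph{Step 3: occupation.} Let $x\in N_j$. Take a smooth $f$ with $1_{B(x,s_j)}\le f\le1_{B(x,2s_j)}$, and let $\theta=j^2s_j^{-d}$. Put
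\[
\bar\la=\theta\|g*f\|_\infty\le Cj^2g(s_j),\qquad p=1\vee\ell(\bar\la)^{-2}.
\]
The function $u=\theta(p-\frac12\Delta)^{-1}f$ is at most $\bar\la$, so $\psi(u)\le pu$. Hence $u$ is a subsolution of $\frac12\Delta u=\psi(u)-\theta f$. By \eqref{UP}, $ps_j^2\to0$ if $d\ge3$, and $p\le Cj^3$ if $d=2$. So for large $j$, on $\partial B(x,s_j)$,
\[
u\ge cj^2p^{d/2-1}g(2s_j\sqrt p)\ge c_2j^2g(s_j).
\]
Let $c_3=c_1c_2/2$. By (E3) and (E1),
\[
\Pe_\nu\big(x\text{ is good},\ I(B(x,2s_j))\le c_3s_j^d\big)\le e^{-c_3j^2}.
\]
Suppose all points are good. By Borel--Cantelli, a.s.\ $I(B(y,3s_j))\ge c_3s_j^d$ for all large $j$ and all $y\in B_{s/4}$. By Lebesgue's differentiation theorem, $I$ fills $B_{s/4}$.

Finally, $cV(A_0s)\ge V(As)$ for a large $A$, by Lemma~\ref{sig}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
By (E3) and the two propositions,
\[
\Pe_{X_0}(F\cap B(x,s/4)\neq\emptyset)\le C\E_{X_0}\big(e^{-V(As)Z^x_s};Z^x_s>0\big)\le C\varphi(s)\le C\varphi(s/4).
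\]
Cover $\Sigma$ by $Cs^{-d}$ balls of radius $s$. The mean number of them which meet $F$ is at most $Cs^{1-d}/k(s)$. Apply Fatou's lemma along a sequence which attains the lower limit in \eqref{Ddef}.
\end{proof}

\section{The Lower Bound on the Dimension}\label{low}

This section does not use \eqref{UP}.

\begin{theorem}\label{lb}
Let $V>0$. Then $\Pe_{X_0}$-a.s., every open $O\subset\Supp(X_0)^c$ which meets $\partial\cR$ satisfies $\cH^{d-1}(O\cap\partial\cR)>0$ and $\dim(O\cap\partial\cR)\ge D$.
\end{theorem}

\begin{lemma}\label{leb}
Let $V>0$. Almost surely, every open ball $B$ which meets $\cR$ has $|B\cap\cR|>0$. If $B$ meets $\partial\cR$, then also $\cH^{d-1}(B\cap\partial\cR)>0$.
\end{lemma}
\begin{proof}
If $I(B)>0$, then $X_t(B)>0$ for some rational $t$. So for the first claim it is enough to show that $\Pe_\nu(|B\cap\cR|=0)=0$ when $\nu\ne0$ has compact support in $B$. Split $\nu$ into finitely many $\nu_i$ whose supports have diameter at most $\ve$. By Fubini's theorem, for a.e.\ $x$, $\Pe_{\nu_i}$-a.s.\ on $\{x\in\cR\}$ the point $x$ is a density point of $\cR$. Choose such an $x\in B\setminus\Supp\nu_i$ within distance $3\ve$ of every point of $\Supp\nu_i$. By \eqref{V} and the branching property,
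\[
\Pe_\nu(|B\cap\cR|=0)\le\prod_ie^{-\nu_i(1)V(3\ve)}=e^{-\nu(1)V(3\ve)}\to0 .
\]
For the second claim, pick $y\in B\setminus\cR$. Every segment from $y$ to $B\cap\cR$ meets $B\cap\partial\cR$. So the radial projection of $B\cap\partial\cR$ from $y$ has positive surface measure. This projection is Lipschitz on $\cR$.
\end{proof}

It remains to consider $D>d-1$. Fix $0<\eta'<\eta<D-d+1$, so that $k(r)/r^\eta\to0$. Call $\vr$ a \emph{record radius} if
\begin{equation}\label{rec}
k(r)\le k(\vr)(r/\vr)^\eta\quad\text{for all }r\le\vr .
\end{equation}
Maximizing $k(r)/r^\eta$ on $(0,\ve]$ shows that there are arbitrarily small record radii. For $r\le\vr$, Lemma~\ref{kap} gives $k(\vr)r/\vr\le k(r)\le Ck(\omega(r))\le Ck(\vr)(\omega(r)/\vr)^\eta$. Hence
\begin{equation}\label{om}
\omega(r)\ge c\vr(r/\vr)^{1/\eta}\quad(r\le\vr).
\end{equation}
In particular $\omega\asymp\vr$ on $[\vr,10\vr]$. On that interval $V$, $w$, $k$ and $h$ are therefore comparable to their values at $\vr$, and
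\begin{equation}\label{hV}
h(\vr)/V(\vr)\asymp k(\vr)/\vr .
\end{equation}
So record radii supply the approximate scaling which $\psi$ itself may lack.

The following moment estimates are proved in Section~\ref{mom}.

\begin{proposition}\label{L2}
Let $V>0$. There are smooth functions $f^\ve\ge0$ supported in $B_\ve$, and functions $T_{x,y}\ge0$ which do not depend on $\ve$, with the following properties. Put $M_\ve(x)=I(f^\ve_x)1(x\notin\cR)$.

(a) If $x\ne y$ are at distance more than $\ve$ from $\Supp\nu$, then
\[
\E_\nu M_\ve(x)=e^{-\nu(V_x)}\nu(h_x),\qquad\E_\nu\big(M_\ve(x)M_\ve(y)\big)\le\nu(h_x)\nu(h_y)+\nu(T_{x,y}+T_{y,x}).
\]

(b) If $\vr$ is a record radius, $\vr\le|z-x|\le10\vr$ and $\delta\le2\vr$, then with $C=C(d,\eta)$,
\[
\int_{B(x,\delta)}T_{x,y}(z)\,dy\le Ch(\vr)\delta^{d-1}k(\delta)\log(4\vr/\delta).
\]

(c) Under \eqref{UP} and \eqref{LO}, $T_{x,y}(z)\le C_R/\varphi(|x-y|)$ if $1/R\le|z-x|\le R$ and $|x-y|\le R$.
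\end{proposition}

\begin{lemma}\label{pos}
There is a $c_*>0$ with the following property. If $\vr$ is a record radius, $s\ge10\vr$, $\nu$ is supported on $\partial B_s$ and $1\le V(\vr)\nu(1)\le2$, then
\[
\Pe_\nu\big(\dim(B_s\cap\partial\cR)\ge d-1+\eta'\big)\ge c_* .
\]
\end{lemma}
\begin{proof}
Write $\nu$ as a finite sum of measures $\nu_i$, supported in $\overline B(z_i,\vr)$ with $|z_i|=s$. Realize $X$ as a sum of independent processes started from the $\nu_i$, with corresponding functionals $M^i_\ve$. Let $B^i=\overline B((1-3\vr/s)z_i,\vr)$. For $\ve<\vr$ define
\[
\mu_\ve(dx)=\frac1{\vr^{d-1}k(\vr)}\sum_i1_{B^i}(x)M^i_\ve(x)1(x\notin\cR)\,dx .
\]
This measure is carried by points within distance $\ve$ of $\partial\cR$. We have $\nu(V_x)\le2$ on each $B^i$. So Proposition~\ref{L2}(a) and \eqref{hV} give $\E_\nu\mu_\ve(1)\ge c$.

Now consider $\E_\nu(\mu_\ve\otimes\mu_\ve)(|x-y|<\delta)$, and drop the indicators $1(x\notin\cR)$. The terms $\nu_i(h_x)\nu_j(h_y)$, summed over all $i,j$, contribute at most $C(1\wedge\delta/\vr)^d$. The terms involving $T$ occur only for $i=j$, and hence only for $|x-y|\le2\vr$. By Proposition~\ref{L2}(b), \eqref{hV} and \eqref{rec}, for $\delta\le2\vr$ they contribute at most $C(\delta/\vr)^{d-1+\eta}\log(4\vr/\delta)$. Therefore $\E_\nu Y_\ve\le C$, where
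\[
Y_\ve=\iint\Big(1+\big(\vr/|x-y|\big)^{d-1+\eta'}\Big)\mu_\ve(dx)\mu_\ve(dy).
\]
The Paley--Zygmund and Markov inequalities give $\Pe_\nu(\mu_\ve(1)\ge c,\ Y_\ve\le C')\ge c_*$. With probability at least $c_*$ this event occurs for infinitely many $\ve=1/n$. A weak limit point along these $\ve$ is a non-zero measure on $B_s\cap\partial\cR$ with finite $(d-1+\eta')$-energy. Apply Frostman's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lb}]
Suppose $O$ meets $\partial\cR$. Then there are a rational point $y$ and rationals $0<s_1<s_0$ such that $\overline B(y,s_0)\subset O$, and such that $\cR$ meets $B(y,s_0)$ but not $\overline B(y,s_1)$. Fix $y,s_0,s_1$, and translate so that $y=0$. By \eqref{supp} it suffices to show that $\Pe(\Omega_0\setminus\Gamma)=0$, where $\Pe=\Pe_{X_0}$ and
\[
\Omega_0=\{Z_{s_0}>0,\ Z_{s_1}=0\},\qquad\Gamma=\{\dim(B_{s_0}\cap\partial\cR)\ge d-1+\eta'\}.
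\]

Let $\vr_n\to0$ be record radii, and put $m=m_n=1/V(\vr_n)$. Take equally spaced radii $s_0=t_0>\dots>t_N=s_1$. Let $T$ be the first of them with $Z_T\le2m$; it exists on $\Omega_0$. Let $\Omega_n$ be the event that $T$ exists and $Z_T\ge m$.

Since $1/\ell(N)\le C\sqrt N$, Lemma~\ref{rad} gives $v_{t_{j+1},N}(t_j)\ge3N/4$ for large $N$. So $\Pe(Z_{t_j}>2m,\ Z_{t_{j+1}}<m)\le e^{-mN/2}$. Choosing $N=N_n$ large, we obtain
\[
\Pe(\Omega_0\setminus\Omega_n)\le\Pe(0<Z_{s_0}\le2m)+Ne^{-mN/2}\to0 .
\]
On $\Omega_n$ put $I_n=I_{G_T}$. Apply (E3) at each $t_j$. By Lemma~\ref{pos}, on $\Omega_n$ the conditional probability of $\Gamma$ given $I_n$ is at least $c_*$. By the last formula in (E1), $(I-I_n)(1)1_{\Omega_n}\to0$ in probability.

The indicator of $\Gamma$ is a Borel function of $I$ (see \cite{MM}). So for $\ve>0$ there is a $[0,1]$-valued function $\Phi$ on finite measures, Lipschitz for the bounded-Lipschitz metric, with $\E|\Phi(I)-1_{\Gamma^c}|<\ve$. Then
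\[
c_*\big(\Pe(\Omega_0\setminus\Gamma)-\ve\big)-o(1)\le c_*\E(\Phi(I_n);\Omega_n)\le\E(\Phi(I_n);\Omega_n\cap\Gamma)\le\ve+o(1).
\]
Let $n\to\infty$, then $\ve\downarrow0$, and finally $\eta'\uparrow D-d+1$. Together with Lemma~\ref{leb}, this proves the theorem.
\end{proof}

\section{On Polar Sets for $F$: Proof of Theorem~\ref{cap}}\label{pol}

We assume \eqref{UP} and \eqref{LO}. By \eqref{LO}, $H(\la)\le C\ell(\la)$ for $\la\ge1$. With \eqref{V} and Lemmas~\ref{thick} and \ref{kap}, this shows that on bounded intervals
\begin{equation}\label{dbl}
\ell(V(r))\asymp r,\qquad V(2r)\asymp V(r),\qquad V/h\asymp\varphi,\qquad\varphi(r/t)\le t^{-c}\varphi(r)\quad(t\ge1).
\end{equation}

The lower bound is quick. Let $\mu$ be a probability on $A$ with finite energy $\mathcal I$. By Proposition~\ref{L2}(a,c) and the Cauchy--Schwarz inequality, $\Pe_{X_0}(\mu(M_\ve)>0)\ge c/\mathcal I$. On this event $A$ is within distance $\ve$ of $\partial\cR$. Let $\ve\downarrow0$ and optimize over $\mu$.

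For the upper bound we show that hitting events in nearby cubes are strongly correlated. These events are not monotone, so we must first show that each of them can be produced by a cluster which stays local. All radii below are small.

Cover $\partial B_{r/2}$ by a bounded number of open balls of radius $r/4$ centred on it. By \eqref{supp}, the bound $H(U_s(r))\ge r-s$, Lemma~\ref{thick} and \eqref{dbl},
\begin{equation}\label{far}
\N_0(\cR\not\subset B_r)\le CU_{r/4}(r/2)\le CV(r).
\end{equation}
Next, there is an $L_0$ such that if $\nu$ is supported on $\partial B(x,s)$ and $O\supset B(x,L_0s)$, then
\begin{equation}\label{kfill}
\Pe_\nu\big(I_O\text{ does not fill }B(x,s/4)\big)\le2e^{-c_0V(s)\nu(1)}.
\end{equation}
To see this, first let $V(s)\nu(1)$ equal a large constant. By Proposition~\ref{fill} and \eqref{dbl}, $I$ fills the ball with probability at least $3/4$. By \eqref{far} and \eqref{supp}, $I=I_O$ with probability at least $3/4$ if $L_0$ is large. The branching property now gives \eqref{kfill}.

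Fix $A\subset\Sigma$. Let $Q$ be a closed cube with centre $x$ and diameter $r$. Let $S_Q=\partial B(x,4r)$, and let $\langle f\rangle_Q$ be the average of $f$ over $S_Q$. For a constant $K\ge16$ chosen below, put $O_Q=B(x,Kr)$ and
\begin{gather*}
E^O_Q=\{F(I_O)\cap A\cap Q\ne\emptyset\},\qquad E_Q=E_Q^{\R^d},\qquad P_Q=\Pe_{X_0}(E_Q),\\
E^*_Q=E_Q\cap\{\cR\subset B(x,2Kr)\},\qquad a_Q=\langle\N_\cdot(E^*_Q)\rangle_Q .
\end{gather*}

Consider a sum of measures, only finitely many of which charge a neighbourhood of $y$. If $y$ belongs to $F$ of the sum, then it belongs to $F$ of one of the summands, and no partial sum fills $\{y\}$. So if $\Supp\nu$ is disjoint from $Q$, then (E2) and Mecke's formula give
\begin{equation}\label{mecke}
\Pe_\nu(E^O_Q)\le\nu\big(\N_\cdot(E_Q^O)\big)\,\Pe_\nu(I_O\text{ does not fill }Q).
\end{equation}

We also need a way to produce $E_Q$. Let $G$ be a ball from which we have removed $\overline B(x,4r)$, and possibly one other disjoint closed ball. Consider the event that exactly one cluster issued from $X_G$ travels a distance $r$ or more, and that this cluster starts on $S_Q$ and satisfies $E_Q^*$. On this event
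\begin{equation}\label{conn}
E_Q\text{ holds}\quad\text{and}\quad\cR\subset B(x,2Kr)\cup\{y:\operatorname{dist}(y,G)\le r\}.
\end{equation}
Put $f=\N_\cdot(E_Q^*)1_{S_Q}$ and $\la=\N_0(\cR\not\subset B_r)$, so that $\psi'(\la)\le C/r^2$. By \eqref{first}, the event has $\N_z$-measure
\begin{equation}\label{conn2}
\N_z\big(X_G(f)e^{-\la X_G(1)}\big)\ge E_z\big(f(\xi_\tau)e^{-C\tau/r^2}\big)\ge c\,a_Q .
\end{equation}
The last step uses Brownian scaling and positivity of the Poisson kernel. The constant is uniform when $(z,G)$, centred at $x$ and scaled by $1/r$, ranges over a compact family of configurations with $z\in G$.

\begin{lemma}\label{loc}
If $K$ is large, then $P_Q\le Ca_Q\varphi(r)/V(r)$. The constants do not depend on $A$.
\end{lemma}
\begin{proof}
Put
\[
t_Q=\Big\langle\N_\cdot\Big(E_Q^{O_Q};\ e^{-c_0V(Kr)X_{O_Q}(1)}\Big)\Big\rangle_Q,
\]
where $\N(E;Y)$ means $\N(1_EY)$.

\emph{Step 1.} Let $O$ be $\R^d$ or a ball containing $B(x,L_0Kr)$, and let $f(z)=\N_z(E^O_Q)$. We claim that
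\begin{equation}\label{s1}
f(z)\le Ct_Q\quad\text{for }z\in O\text{ with }|z-x|\ge8r .
\end{equation}
By \eqref{far}, $\langle f\rangle_Q<\infty$. Apply (E3) to $O\setminus\overline B(x,4r)$. Then \eqref{mecke}, \eqref{first} and the bound on the harmonic measure of a sphere give $f(z)\le C\langle f\rangle_Q$ for $|z-x|\ge8r$.

Next let $z\in\partial O_Q$. Apply (E3) to $O\setminus\overline B(x,8r)$, and let $Z$ be the exit mass on the inner sphere. By \eqref{mecke}, \eqref{kfill} and \eqref{far},
\[
f(z)\le C\langle f\rangle_Q\,\N_z\big(Ze^{-cV(r)Z}\big)\le C\langle f\rangle_Q\frac{\N_z(Z>0)}{V(r)}\le C\langle f\rangle_Q\frac{V(Kr/2)}{V(r)}\le \frac{C}{K^{2}}\langle f\rangle_Q .
\]
Here $C$ does not depend on $K$. Fix $K$ so that $C/K^2\le1/2$.

Finally apply (E3) to $O_Q$. On $E^O_Q$ there are two possibilities. Either $E_Q^{O_Q}$ holds and $I_O-I_{O_Q}$ does not fill $Q$, or some cluster issued from $X_{O_Q}$ satisfies $E^O_Q$. By \eqref{kfill}, $\langle f\rangle_Q\le2t_Q+\frac12\langle f\rangle_Q$. This proves \eqref{s1}.

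\emph{Step 2: $t_Q\le Ca_Q$.} Divide $Q$ into subcubes $Q'$ of diameter $r/L_1$, where $L_1\ge4L_0$ is a fixed integer. Apply \eqref{s1} to each $Q'$, with $O=O_Q$, to get
\[
\langle\N_\cdot(E_Q^{O_Q})\rangle_Q\le C\max_{Q'}t_{Q'} .
\]
On $\{X_{O_Q}(1)\le M/V(r)\}$, with conditional probability at least $e^{-CM}$ no cluster issued from $X_{O_Q}$ travels a distance $r$. In that case $E_Q^{O_Q}$ implies $E^*_Q$. Splitting $t_Q$ according to the size of $X_{O_Q}(1)$ therefore gives
\[
t_Q\le e^{CM}a_Q+Ce^{-cM}\max_{Q'}t_{Q'}\qquad\text{for all }M\ge1 .
\]
Apply \eqref{conn} and \eqref{conn2} to $Q'$, with $z\in S_Q$ and with $G$ the part of $O_Q$ outside $S_{Q'}$. This gives $a_{Q'}\le Ca_Q$. So a cube $Q''$ obtained after $n$ subdivisions has $a_{Q''}\le C^na_Q$. By \eqref{far} and \eqref{dbl} it also has $t_{Q''}\le C^{n+1}V(r)$. None of these constants depends on $M$. Choose $M$ large and iterate the last display to obtain $t_Q\le Ca_Q$.

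\emph{Step 3.} We may assume that $Q$ meets $A$. Let $Z=Z^x_{8r}$. By (E3), \eqref{mecke}, \eqref{kfill} and Steps 1 and 2,
\[
P_Q\le Ca_Q\,\E_{X_0}\big(Ze^{-cV(r)Z}\big)\le \frac{Ca_Q}{V(r)}\,\E_{X_0}\big(e^{-cV(r)Z/2};Z>0\big).
\]
Now apply Proposition~\ref{tail} and Lemma~\ref{sig}(a).
\end{proof}

Call two cubes of diameter $r$ \emph{separated} if their centres are at least $4Kr$ apart.

\begin{lemma}\label{glue}
Let $Q',Q''$ be separated cubes of diameter $r$, contained in a cube of diameter $L_2r$. Then
\[
\Pe_{X_0}(E_{Q'}\cap E_{Q''})\ge c(L_2)\,P_{Q'}P_{Q''}/\varphi(r).
\]
\end{lemma}
\begin{proof}
We may assume that both cubes meet $A$. Let $x',x''$ be their centres, $R=2L_2r$ and $Z=Z^{x'}_R$. Use \eqref{conn} and \eqref{conn2} with $G=B(x',2R)\setminus(\overline B(x',4r)\cup\overline B(x'',4r))$. For $|z-x'|=R$ we get
\[
\N_z(E_{Q'},\ \cR\cap Q''=\emptyset)\ge ca_{Q'},\qquad\N_z(E_{Q''},\ \cR\cap Q'=\emptyset)\ge ca_{Q''}.
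\]
Suppose that exactly two of the clusters issued from the exit measure on $\partial B(x',R)$ meet $Q'\cup Q''$, one of each of these two kinds. Then both $E_{Q'}$ and $E_{Q''}$ hold. So by \eqref{far},
\[
\Pe_{X_0}(E_{Q'}\cap E_{Q''})\ge c\,a_{Q'}a_{Q''}\,\E_{X_0}\big(Z^2e^{-CV(r)Z}\big).
\]
Let $Y=V(R)Z$. By \eqref{first}, \eqref{h} and \eqref{dbl},
\[
\E_{X_0}(Ye^{-Y})=e^{-X_0(V_{x'})}X_0(h_{x'})V(R)/h(R)\ge c\varphi(R).
\]
Proposition~\ref{tail} gives $\E_{X_0}(e^{-Y/2};Y>0)\le C\varphi(R)$. Since $te^{-t/2}$ vanishes at $0$ and $\infty$, it follows that $\Pe_{X_0}(1/C'\le Y\le C')\ge c\varphi(R)$ for a large $C'$. Hence $\E_{X_0}(Z^2e^{-CV(r)Z})\ge c\varphi(r)/V(r)^2$. Apply Lemma~\ref{loc}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{cap}]
In a grid, each cube fails to be separated from at most $C_1=C_1(d,K)$ cubes. By \eqref{dbl}, fix an integer $L_2$ with $C_1\varphi(r/L_2)\le\varphi(r)/2$. Cover $\Sigma$ by finitely many cubes of a small fixed diameter $r_0$. It suffices to bound $P_{Q_0}$ for one of them, and we may assume $P_{Q_0}>0$.

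Subdivide $Q_0$ repeatedly into $L_2^d$ children, and discard the cubes with $P_Q=0$. Generation $n$ has diameter $r_n=r_0L_2^{-n}$. Let $W_Q\ge P_Q$ be the sum of $P_{Q'}$ over the children $Q'$ of $Q$. Define a unit flow by
\[
m_{Q_0}=1,\qquad m_{Q'}=m_QP_{Q'}/W_Q .
\]
Each ray of the tree converges to a point of $A$, so the flow induces a probability $\mu$ on $A$.

For distinct children, $W_Q-P_Q\ge\Pe_{X_0}(E_{Q'}\cap E_{Q''})$. Let $\sum^*$ denote the sum over separated pairs of children of $Q$, where $Q$ is in generation $n$. By Lemma~\ref{glue},
\[
\frac{\sum^*m_{Q'}m_{Q''}}{\varphi(r_n)}\le Cm_Q^2\frac{W_Q-P_Q}{W_Q^2}\le Cm_Q^2\Big(\frac1{P_Q}-\frac1{W_Q}\Big)=C\Big(\frac{m_Q^2}{P_Q}-\sum_{Q'}\frac{m_{Q'}^2}{P_{Q'}}\Big).
\]
Let $e_n=\sum m_Q^2/\varphi(r_n)$ and $p_n=\sum m_Q^2/P_Q$, with both sums over generation $n$. The sequence $p_n$ is non-increasing. Since $m_Q^2\le\sum^*m_{Q'}m_{Q''}+C_1\sum_{Q'}m_{Q'}^2$, we obtain
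\[
e_n\le C(p_n-p_{n+1})+\tfrac12e_{n+1}.
\]
Theorem~\ref{one} gives $P_Q\le C\varphi(r_n)$, so $e_n\le Cp_n\le Cp_0$. Summing over $n$ yields $\sum_ne_n\le Cp_0=C/P_{Q_0}$. Finally, $(\mu\otimes\mu)(|x-y|\le r_n)\le C\varphi(r_n)e_n$ and $\varphi(r_n)\le L_2\varphi(r_{n+1})$. So the energy of $\mu$ is at most $C/P_{Q_0}$, which means $P_{Q_0}\le C\Cp(A)$.
\end{proof}

\section{Remaining Proofs of Main Results}\label{rem}

We first justify the remark made in the Introduction about the case $H=\infty$. The bounds on $|u'|/u$ in Lemma~\ref{rad} do not need $H<\infty$. For $v=v_{s,\la}(r)$ they give
\[
\int_v^\la\ell(t)\,dt/t\le C(1+\ell(v)/s)(r-s).
\]
So $v\to\infty$ as $\la\to\infty$. Hence a.s.\ $\cR$ meets every rational closed ball off $\Supp(X_0)$, and $\cR=\R^d$.

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Lemma~\ref{thick} with Theorems~\ref{one} and \ref{lb}. Under $\Pe_{\delta_0}$ the range is compact \cite{Sh} and has positive volume, so $\partial\cR\setminus\{0\}\ne\emptyset$.
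\end{proof}

For $b_0\ge(4-d)^+$, the right side of \eqref{ric} with $b=b_0$ is strictly increasing in $\ka\in[0,1]$. Its zero is
\[
\ka(b_0)=b_0+\tfrac d2-\sqrt{(b_0+\tfrac d2)^2-(d-1)}.
\]
We also put $\ka(\infty)=0$.

\begin{proof}[Proof of Theorem~\ref{rv}]
Suppose $V>0$. By Lemma~\ref{sig}(b), $b(r)\to b_0=S_0-d\ge0$. If $|\ka(r)-\ka(b_0)|>\ve$ at a very small $r$, then by \eqref{ric} $\ka$ moves away from $\ka(b_0)$ at a speed bounded below, and it leaves $[0,1]$. So $\ka(r)\to\ka(b_0)$ and $D=d-1+\ka(b_0)$, which is the stated value. If $S_0>d$, then \eqref{UP} holds and Theorem~\ref{main} applies. If $S_0=d$, then $D=d$ and Theorem~\ref{lb} suffices.

Suppose $V\equiv0$. Then $S_0\le d$ by Lemma~\ref{thick}. The range is Lebesgue null, so $\partial\cR=F=\cR$. Theorem~6.3 of \cite{DL05} states that if the lower index of $\psi$ exceeds $1$ and its upper index is $\gamma_0$, then the range has dimension $d\wedge2\gamma_0/(\gamma_0-1)$. Here this equals $S_0$.
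\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) We have $b\ge4-d$ everywhere. If $\ka$ ever exceeded $\ka(4-d)=d_f-d+1$, then by \eqref{ric} it would eventually exceed $1$. So $d-1\le D\le d_f$. By Theorem~\ref{rv}, all values are attained by $\psi(\la)=\la^{\gamma_0}$ and by the mechanisms in (b). The latter arise from $\pi(dr)=cr^{-2}(\log1/r)^{a-1}1(r<1/2)\,dr$.

(b) Use Lemma~\ref{kap}(c), and substitute $\la=V(r)$. As $w\ge\la/\ell(\la)$ and $r\ge cH(\la)$,
\[
\int_0^{1/2}\ka(r)\frac{dr}r\le C\int_0^1\frac{\ell(V(r))}{r^2}\,dr\le C\int_{V(1)}^\infty\frac{d\la}{\psi(\la)H(\la)^2}<\infty .
\]
So $k(0+)>0$, and Theorems~\ref{one} and \ref{lb} apply. In the example, $\psi H^2\asymp\la\log^2\la$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{counter}]
The function $\phi(t)=(1+t)^{3/2}-1-\frac32t\asymp t^2\wedge t^{3/2}$ is a branching mechanism, and $\phi(t)/t^{3/2}$ is increasing. Let
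\[
\psi(\la)=\la^{3/2}+\sum_n\psi_n(\la),\qquad\psi_n(\la)=a_n\la_n^2\,\phi(\la/\la_n),\qquad a_n=s_n^2/\log\la_n .
\]
We choose $s_1,\la_1,s_2,\la_2,\dots$ in this order, with $s_n\le1/2$, $\la_n\ge e$, $s_{n+1}\le s_n/2$ and $a_{n+1}\le a_n/2$. The estimates at stage $n$ hold whatever the later choices are. Let $K_n$ satisfy $\la^{3/2}+\sum_{j<n}\psi_j(\la)\le K_n\la^{3/2}$.

As $\psi(\la)/\la^{3/2}$ is increasing, $H\le4\ell$. So \eqref{V}, \eqref{psi} and \eqref{b} give $V\le Cr^{-4}$ and, if $V>0$,
\[
r^2q\le C,\qquad b\le C,\qquad \Phi:=r^3w\asymp r^2V .
\]
Let $\Gamma$ be the Green function of $-\frac12\Delta$ in $\R^4$. For radial $f$, Newton's theorem gives
\begin{equation}\label{newt}
\Gamma*f(z)=C\int_0^\infty(|z|\vee t)^{-2}f(t)t^3dt .
\end{equation}

\emph{Step 1: $V>0$ and $D<4$.} Let $s=s_n$ and $f(t)=\psi(s^{-1}t^{-2})1(t<2s)$. The function $s^{-1}(|x|^{-2}-(2s)^{-2})-\Gamma*f$ is a subsolution. Moreover
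\[
\int f(t)t^3dt\le2K_ns^{-1/2}+Cs^{-2}\sum_{j\ge n}a_j\log\la_j\le2K_ns^{-1/2}+C .
\]
So we may choose $s_n$ so small that $V(s_n)\ge s_n^{-3}/2$. As $\dot\Phi=-b\Phi$, this gives $\int_{s_n}^1b\,dr/r\ge\log(1/s_n)-C$. By \eqref{ric}, $\dot\ka\ge2b-C(1-\ka)$. Hence $\int_{s_n}^1(1-\ka)\,dr/r\ge c\log(1/s_n)-C$, and so $D<4$.

\emph{Step 2: a long range of scales with weak branching.} Let $V(r_*)=\la_n$, so that $r_*\le C\la_n^{-1/4}$. For $r\ge r_*$ we have $-\dot\Phi=2r^4\psi(V)\ge ca_n\Phi^2$, and so $1/\Phi(r)\ge ca_n\log(r/r_*)$. Put $r'=\la_n^{-1/8}$. For large $\la_n$ and $t\ge r'$ we get
\[
V(t)\le\Lambda t^{-2},\qquad t^2q(t)\le t^2\big(2K_nV^{1/2}+Ca_nV\big)\le C_n(t+a_n).
\]
Here $\Lambda=C/s_n^2$ and $C_n$ do not depend on $\la_n$.

\emph{Step 3: holes are dense.} Fix an integer $N\ge ne^{4n\Lambda}$. Let $r\le1/n$ and $\delta=r/(4N)$, and suppose $\delta\ge2r'$. Given $x_0$, choose $x_1,\dots,x_N\in B(x_0,r/2)$ at mutual distances at least $\delta$. Let $\nu$ be supported on $\partial B(x_0,r)$, with $\nu(1)\le nr^2$. Then $\nu(V_{x_i})\le4n\Lambda$.

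For two of these points $x\ne y$, let $f=\psi(V_x+V_y)-\psi(V_x)-\psi(V_y)$. At distance $t$ from $\{x,y\}$ we have $f\le2V(t\vee\delta/2)q(t)$. By \eqref{newt} and Step 2,
\[
\nu(\Gamma*f)\le C_n\int_0^\infty\Big(1\wedge\frac{r^2}{t^2}\Big)\Big(1\wedge\frac{t^2}{\delta^2}\Big)t^2q(t)\frac{dt}t\le C_n\Big(\frac{r'^2}{\delta^2}+r+a_n\log\frac{er}\delta\Big).
\]
Choose $r=r_n$ small, and then $\la_n$ large, to make this at most $\log(1+1/n)$.

The function $V_x+V_y-\Gamma*f$ is a subsolution off $\{x,y\}$. By (E1) and \eqref{supp},
\[
\Pe_\nu(x,y\notin\cR)\le(1+1/n)e^{-\nu(V_x+V_y)}.
\]
Chebyshev's inequality for $\sum_ie^{\nu(V_{x_i})}1(x_i\notin\cR)$ now gives $\Pe_\nu(B(x_0,r/2)\subset\cR)\le2/n$. By \eqref{first}, $\E_{\delta_0}Z^{x_0}_r\le r^2/|x_0|^2$ if $|x_0|>r$. So for $x_0\ne0$,
\[
\Pe_{\delta_0}(B(x_0,r_n/2)\subset\cR)\le\frac2n+\frac1{n|x_0|^2}\to0 .
\]
Thus $\cR$ a.s.\ has empty interior. By Lemma~\ref{leb}, $\partial\cR=\cR$ has positive volume.
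\end{proof}

\section{Proof of Proposition~\ref{L2}}\label{mom}

Let $\cG f(z)=E_z\int_0^\infty e^{-\int_0^tq(\xi_s)ds}f(\xi_t)\,dt$. Put $J(r)=r^{d-1}h(r)^2$ and $\Theta(r)=\int_0^rdt/J(t)$. By Lemmas~\ref{sig}(a) and \ref{kap},
\[
-\dot J/J=2b+d-1-2\ka\ge1+b\ge cr/\omega(r).
\]
Since $\omega$ is non-decreasing and $\ka\le1$, it follows that
\begin{equation}\label{J}
J(r)\Theta(r)\le C\omega(r),\qquad Jk\text{ is non-increasing}.
\end{equation}
As $\psi''(V)h=k|q'|$, this also gives
\begin{equation}\label{out}
\Theta(r)\int_r^\infty J\,\psi''(V)\,h\,ds\le C\omega(r)k(r)q(r).
\end{equation}
Kill $|\xi|$ at rate $q$ and take the $h$-transform. The resulting diffusion has generator $(2J)^{-1}(Jf')'$. Its scale function $\Theta$ is finite at $0$ and infinite at $\infty$. So for radial $f\ge0$,
\begin{equation}\label{green}
\cG(hf)(r)=2h(r)\int_0^\infty\Theta(r\wedge s)J(s)f(s)\,ds .
\end{equation}
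Let $f^\ve\ge0$ be smooth, radial and supported in $\{\ve/2<|z|<\ve\}$, with $2\int\Theta Jf^\ve h^{-1}ds=1$. Then $\cG f^\ve\le h$, with equality for $r\ge\ve$. Define
\[
T_{x,y}(z)=\cG\Big(\psi''(V)\,h\,h_{y-x}\,1\big(|\cdot|\le|\cdot-(y-x)|\big)\Big)(z-x).
\]

\paragraph{Proof of (a).} Let $G=\overline B(x,s)^c$. By (E3) and \eqref{V},
\[
\E_\nu(I_G(f^\ve_x);x\notin\cR)=\E_\nu\big(I_G(f^\ve_x)e^{-V(s)X_G(1)}\big).
\]
Differentiate (E1) at the solution $V_x$ and use the Feynman--Kac formula. The right side becomes $e^{-\nu(V_x)}\nu((\cG f^\ve)_x)$, except that the Brownian motion in $\cG$ is stopped at $\tau_s$. Let $s\downarrow0$ to get the first formula.

For the second, let $G$ be the complement of $\overline B(x,s)\cup\overline B(y,s)$, with $s$ small. Let $u_{a,a'}$ be the solution in (E1) for $\phi=V(s)$ and $f=af^\ve_x+a'f^\ve_y$. By comparison, $u_{a,a'}\ge u:=u_{0,0}\ge V_x\vee V_y$. Put
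\[
A_1=u_{a,0}-u,\qquad A_2=u_{0,a}-u,\qquad W=u+A_1+A_2-u_{a,a}.
\]
These functions vanish on $\partial G$ and at infinity. Each solves an equation $(-\frac12\Delta+p)\,\cdot=f$, where $p\ge\psi'(u)$ is a difference quotient of $\psi$. The sources are $af^\ve_x$, $af_y^\ve$ and
\[
\psi(u+A_1+A_2)-\psi(u+A_1)-\psi(u+A_2)+\psi(u)\in[0,\psi''(u)A_1A_2].
\]
The Feynman--Kac formula gives $A_1\le ah_x$ and $A_2\le ah_y$. Split the last source according to which of $x,y$ is nearer, and use $u\ge V_x$ or $u\ge V_y$ accordingly. This gives $0\le W\le a^2(T_{x,y}+T_{y,x})$. As $W\le A_1+A_2$,
\begin{align*}
\E_\nu\Big(&(1-e^{-aI_G(f^\ve_x)})(1-e^{-aI_G(f^\ve_y)})e^{-V(s)X_G(1)}\Big)\\
&=e^{-\nu(u)}\Big((1-e^{-\nu(A_1)})(1-e^{-\nu(A_2)})+e^{-\nu(A_1+A_2)}(e^{\nu(W)}-1)\Big)\\
&\le\nu(A_1)\nu(A_2)+\nu(W).
\end{align*}
Divide by $a^2$. Let $a\downarrow0$ and then $s\downarrow0$, using Fatou's lemma and \eqref{supp}.

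\paragraph{Proof of (b).} Let $r=|z-x|$. The integral is at most $\cG(\psi''(V)h\Phi)(r)$, where
\[
\Phi(s)=C\int_s^{s+\delta}(t\wedge\delta)^{d-1}h(t)\,dt\le C\delta^dh(s).
\]
We claim that
\begin{equation}\label{Phi}
\Phi(s)\le C\delta^{d-1}k(\delta)V(s)(1\wedge s/\delta).
\end{equation}
If $s\le\delta$, then $\Phi(s)\le Ck(2\delta)\delta^{d-2}\int_s^\infty tw(t)\,dt$, and the last integral is at most $2sV(s)$ by Lemma~\ref{sig}(a). If $s>\delta$, then Lemma~\ref{kap}(b,c) gives
\[
\Phi(s)\le C\delta^{d-1}k(2s)\big(V(s)\wedge\delta w(s)\big)\le C\delta^{d-1}V(s)\,k(\omega(s))\big(1\wedge\delta/\omega(s)\big).
\]
Since $k(t)(1\wedge\delta/t)\le k(\delta)$ for all $t$, \eqref{Phi} follows.

Now use \eqref{green}, and recall that $h(r)\asymp h(\vr)$ and $\omega(r)\asymp\vr$. By \eqref{out}, the range $s>r$ contributes to the integral in \eqref{green} at most
\[
C\delta^dk(\vr)/\vr\le C\delta^{d-1}k(\delta).
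\]
For $s\le r$, let $\bar q(s)=q(s)+s^{-2}\asymp\omega(s)^{-2}$. By \eqref{J} and Lemma~\ref{kap}(b),
\[
J\Theta\,\psi''(V)V\le C\omega^2|q'|\le C|\bar q'|/\bar q .
\]
So by \eqref{Phi} this range contributes at most $C\delta^{d-1}k(\delta)$ times
\[
\int_0^r\Big(1\wedge\frac s\delta\Big)\frac{|\bar q'(s)|}{\bar q(s)}\,ds=\frac1\delta\int_0^{\delta\wedge r}\log\frac{\bar q(t)}{\bar q(r)}\,dt\le C\log\frac{4\vr}\delta .
\]
The last inequality uses \eqref{om}. This proves (b).

\paragraph{Proof of (c).} Let $\delta=|x-y|$. In the definition of $T_{x,y}$, at radius $s$ we have $h_{y-x}\le h(s\vee\delta/2)$. Apply \eqref{green}. By \eqref{out}, the range $s>R$ contributes at most a constant. For $s\le R$, \eqref{J}, \eqref{psi} and \eqref{dbl} give $J\Theta\psi''(V)\le C/(sV(s))$. So, by Lemma~\ref{sig}(a) and \eqref{dbl},
\[
T_{x,y}(z)\le C+Ch(\delta/2)\int_0^{\delta/2}\frac{ds}{sV(s)}+C\int_{\delta/2}^R\frac{ds}{s\varphi(s)}\le\frac C{\varphi(\delta)} .
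\]
This completes the proof.\qed

\end{document}
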